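# An elementary proof of the central limit theorem for the sliced Wasserstein process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xi and Niles-Weed proved that the empirical Wasserstein costs between the one-dimensional projections of two compactly supported measures satisfy a central limit theorem uniformly in the direction. We give a short, self-contained proof. A classical formula reduces the linearization of the cost to the stability of the sign of $F(s)-G(t)$, where $F$ and $G$ are distribution functions. One application of Parseval's identity then reduces the uniform limit theorem to the finite-dimensional one. No empirical process theory, functional delta method, or theorem of optimal transport is assumed.

## 1. Introduction

### The theorem

Fix $p>1$. Let $P,Q$ be probability measures supported in the closed ball of radius $R$ about the origin of $\mathbb R^d$. Put $I=[-R,R]$ and $S=\mathbb S^{d-1}$. For $u\in S$, let $P_u,Q_u$ be the images of $P,Q$ under $x\mapsto u\cdot x$, with distribution functions $F_u,G_u$.

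Let $P_n,Q_m$ be the empirical measures of independent i.i.d. samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_m\sim Q$. The *sliced Wasserstein process* is
$$
Z_{nm}(u)=r\,\big(W_p^p(P_{nu},Q_{mu})-W_p^p(P_u,Q_u)\big),\qquad r=\sqrt{\tfrac{nm}{n+m}} .
$$

Let $\mathcal C$ be the set of $p(2R)^{p-1}$-Lipschitz functions $f:I\to\mathbb R$ with $f(0)=0$, and let $f^c(y)=\min_{x\in I}\{|x-y|^p-f(x)\}$. Integrating $f(x)+f^c(y)\le|x-y|^p$ against a coupling gives
$$
\int f\,d\mu+\int f^c\,d\nu\le W_p^p(\mu,\nu) \tag{1}
$$
for all probability measures $\mu,\nu$ on $I$. A *Kantorovich potential* for $(\mu,\nu)$ is an $f\in\mathcal C$ that gives equality.

Xi and Niles-Weed [1] assume:

**(CC)** For every $u\in S$, the support of $P_u$ or of $Q_u$ is an interval.

We use only the following consequence:

**(N)** For every $u\in S$, the set $T_u=\{(s,t):0<F_u(s)=G_u(t)<1\}$ has Lebesgue measure zero.

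Indeed, if the support of $P_u$ is an interval (possibly a point), then $F_u$ takes each value in $(0,1)$ at most once. So for each $t$ there is at most one $s$ with $(s,t)\in T_u$, and Fubini's theorem applies. The case of $Q_u$ is symmetric.

**Theorem.** *Assume (CC), or only (N). Let $n,m\to\infty$ with $n/(n+m)\to\lambda\in[0,1]$.*

**(a)** *Each pair $(P_u,Q_u)$ has a Kantorovich potential $f_u$. Up to additive constants, $f_u$ is unique $P_u$-a.e. and $f_u^c$ is unique $Q_u$-a.e.*

**(b)** *The process is uniformly asymptotically linear:*
$$
\mathbb E\sup_{u\in S}\Big|Z_{nm}(u)-r\!\int\! f_u(u\cdot x)\,d(P_n-P)(x)-r\!\int\! f_u^c(u\cdot y)\,d(Q_m-Q)(y)\Big|\to0 .
$$

**(c)** *$Z_{nm}$ converges in law in $C(S)$, and hence in $\ell^\infty(S)$, to a tight centered Gaussian process $\mathbb G$. With $X\sim P$ and $Y\sim Q$,*
$$
\mathbb E\,\mathbb G(u)\mathbb G(v)=(1-\lambda)\operatorname{Cov}\big(f_u(u\cdot X),f_v(v\cdot X)\big)+\lambda\operatorname{Cov}\big(f_u^c(u\cdot Y),f_v^c(v\cdot Y)\big).
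$$

Part (c), under (CC), is the main theorem of [1] (Theorem 2.1 there). That paper speaks of the unique potential in $\mathcal C$. Potentials need not be unique away from the supports, as $P=Q=\delta_0$ shows. Part (a) is the form of uniqueness that holds, and it makes the covariance well defined.

### Previous work

The proof in [1] follows the duality method of Hundrieser, Klatt, Munk and Staudt [2]. Hundrieser, Mordant, Weitkamp and Munk [3] extended the result to general parametrized families of costs, and recovered the sliced case under slightly weaker assumptions on the supports. These are the two proofs of the full theorem that I know. Both combine Kantorovich duality, a Donsker theorem for a class of potentials, a uniqueness theorem for potentials, and Hadamard differentiability of a supremum uniformly in a parameter.

Several related results concern averages or maxima over $u$:

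- Manole, Balakrishnan and Wasserman [4] treat the trimmed and untrimmed averages under density assumptions.
- Goldfeld, Kato, Rioux and Sadhu [5], independently of [1], treat the average and the maximum by duality and the functional delta method.
- Rodríguez-Vítores, del Barrio and Loubes [6] treat the average for possibly unbounded supports, using the Efron–Stein inequality.

See [7] for a survey.

### What is new

The contribution is the proof. Each of the main tools of [1, 3] is removed.

| Earlier proofs | This proof |
|---|---|
| Kantorovich duality and dual attainment | An explicit formula, by Fubini (Lemma 1) |
| Uniform Hadamard differentiability and the delta method | Dominated convergence (Lemma 2) and Cauchy–Schwarz |
| Metric entropy bounds and a Donsker theorem | Parseval (Lemma 3) and the finite-dimensional CLT (Lemma 4) |
| A uniqueness theorem for potentials | Not needed; uniqueness is a by-product |

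Besides basic real analysis, the strong law, the finite-dimensional CLT and Slutsky's lemma, we use one textbook fact [8, §§7.1, 11.3, 11.5]. On a complete separable metric space every Borel law is tight, and the bounded-Lipschitz distance $d_{BL}$ between laws is complete and metrizes weak convergence.

The argument also gives the convergence in mean in (b). It further shows that (N) is necessary for a centered limit (Section 4). In view of [3], I do not claim the weakening of (CC) as a new result.

Some ingredients are classical, although all are proved here. The formula in Lemma 1 goes back to Dall'Aglio [9]; see also [10] and [11, §2]. Its analogue $W_1=\int|F-G|$ is the standard route to limit theorems on the line when $p=1$ [7, §2]. Inequality (5) is the usual envelope bound for a maximum of linear functions. Fourier methods were used to bound empirical transport distances in [12, 13].

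## 2. Four lemmas

By scaling we take $R=1$, so $I=[-1,1]$. Let $\kappa(s,t)=p(p-1)|s-t|^{p-2}$. For $s\in I$,
$$
\int_I\kappa(s,t)\,dt=p(1+s)^{p-1}+p(1-s)^{p-1}\le K:=p2^p. \tag{2}
$$
Thus $\kappa\,ds\,dt$ is a finite measure on $I^2$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $H=L^2(I^2,\kappa\,ds\,dt)$, and $\|\cdot\|_2$ for the norm of $L^2(I)$.

### The cost is a maximum of explicit linear functions

To a pair $(\mu,\nu)$ of probability measures on $I$, with distribution functions $F,G$, associate
$$
D(s,t)=F(s)-G(t),\qquad w(s,t)=\mathbf 1\{F(s)>G(t)\}-\mathbf 1\{s>t\}.
$$
Note that $|w|\le1$. Primes denote the same objects for a second pair $(\mu',\nu')$.

**Lemma 1.** *For any two pairs,*
$$
W_p^p(\mu,\nu)=\langle w,D\rangle,\qquad W_p^p(\mu',\nu')\ge\langle w,D'\rangle. \tag{3}
$$

*Proof.* For $x,y\in I$, direct integration gives
$$
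|x-y|^p=\iint\big(\mathbf 1\{x\le s<t<y\}+\mathbf 1\{y\le t<s<x\}\big)\,\kappa\,ds\,dt .
$$
So for any coupling $(X,Y)$ of $\mu$ and $\nu$,
$$
\mathbb E|X-Y|^p=\iint_{s<t}\mathbb P(X\le s,\,Y>t)\,\kappa+\iint_{s>t}\mathbb P(Y\le t,\,X>s)\,\kappa .
$$
The two probabilities are at least $D_+$ and $(-D)_+=D_+-D$, respectively. Equality holds when the events $\{X\le s\}$ and $\{Y\le t\}$ are nested. They are nested for all $s,t$ if $X=F^{-1}(U)$ and $Y=G^{-1}(U)$ with $U$ uniform on $(0,1)$. Hence
$$
W_p^p(\mu,\nu)=\iint\big(D_+-\mathbf 1\{s>t\}D\big)\,\kappa=\langle w,D\rangle. \tag{4}
$$
For the inequality in (3), apply (4) to $(\mu',\nu')$ and use $D'_+\ge \mathbf 1\{D>0\}D'$. ∎

Applying (3) with the two pairs in both orders gives
$$
\langle w,D'-D\rangle\le W_p^p(\mu',\nu')-W_p^p(\mu,\nu)\le\langle w',D'-D\rangle. \tag{5}
$$

To write the linear function $\langle w,\cdot\rangle$ in terms of the measures, put
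$$
a(s)=\int_I w\kappa\,dt,\qquad b(t)=-\int_I w\kappa\,ds,\qquad \varphi(z)=\int_z^1a,\qquad \psi(z)=\int_z^1b .
$$
By Fubini's theorem, for every pair $(\mu',\nu')$,
$$
\langle w,D'\rangle=\int\varphi\,d\mu'+\int\psi\,d\nu'. \tag{6}
$$
We write $D_u,w_u,a_u,b_u,\varphi_u,\psi_u$ for the objects associated with $(P_u,Q_u)$.

### The sign is stable

This is the only place where (N) enters.

**Lemma 2.** *Assume (N). Let $u_k\to u$ in $S$. Let $P^k\to P$ and $Q^k\to Q$ weakly, with $\operatorname{supp}P^k\subseteq\operatorname{supp}P$ and $\operatorname{supp}Q^k\subseteq\operatorname{supp}Q$. Then the functions $w^k$ associated with $(P^k_{u_k},Q^k_{u_k})$ converge to $w_u$ in $H$.*

*Proof.* Let $F^k,G^k$ be the distribution functions of this pair, and let $J$ be the smallest closed interval carrying $P_u$. On the unit ball, $|u_k\cdot x-u\cdot x|\le|u_k-u|$. Therefore $P^k_{u_k}\to P_u$ weakly, and $P^k_{u_k}$ is supported within distance $|u_k-u|$ of $J$.

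Discard the countably many $s$ that are atoms of $P_u$ or endpoints of $J$. For every other $s$ we have $F^k(s)\to F_u(s)$. If moreover $F_u(s)\in\{0,1\}$, then $s\notin J$, and so $F^k(s)=F_u(s)$ for large $k$. The same statements hold for $G^k$.

By (N), for almost every $(s,t)$ the numbers $F_u(s)$ and $G_u(t)$ are different, or both $0$, or both $1$. In each case $w^k(s,t)=w_u(s,t)$ for large $k$. Dominated convergence finishes the proof. ∎

### One moment bound

Write $\Gamma_n[g]=\sqrt n\int g(x)\,d(P_n-P)(x)$, and let $\alpha_u(s)=\Gamma_n[\mathbf 1\{u\cdot x\le s\}]$. As an element of $L^2(I)$, $\alpha_u$ depends continuously on $u$ and on the sample points.

**Lemma 3.** *There is a constant $C_d$, depending only on $d$, such that $\mathbb E\sup_{u\in S}\|\alpha_u\|_2^2\le C_d$ for all $n$.*

*Proof.* Let $\zeta(\xi)=\Gamma_n[e^{i\xi\cdot x}]$ for $\xi\in\mathbb R^d$. The functions $\sqrt{2/\pi}\,\sin(k(s+1))$, $k\ge1$, form an orthonormal basis of $L^2[-1,\pi-1]$. For $z\in I$,
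$$
\int_z^{\pi-1}\sin(k(s+1))\,ds=\frac{\cos(k(z+1))-\cos k\pi}{k}.
$$
Since $\Gamma_n$ annihilates constants, the $k$-th coefficient of $\alpha_u$ is $\sqrt{2/\pi}\,\operatorname{Re}(e^{ik}\zeta(ku))/k$. By Parseval's identity,
$$
\|\alpha_u\|_2^2\le\sum_{k\ge1}k^{-2}|\zeta(ku)|^2. \tag{7}
$$
It therefore suffices to show that $\mathbb E\sup_u|\zeta(ku)|^2=O(\sqrt k)$, uniformly in $n$ and $P$.

Let $q=4d$. For any complex $g$ with $|g|\le1$ on the unit ball,
$$
\mathbb E|\Gamma_n[g]|^q\le q^q. \tag{8}
$$
To see this, expand the even power $|\sum_j(g(X_j)-\mathbb Eg(X_j))|^q$. A term in which some index occurs exactly once has mean zero. The other terms involve at most $q/2$ distinct indices, so there are at most $n^{q/2}(q/2)^q$ of them. Each has modulus at most $2^q$.

Now expand $e^{ih\cdot x}$ in its power series, indexed by multi-indices $\gamma$. For every $\xi$,
$$
\sup_{h\in[-1,1]^d}|\zeta(\xi+h)|\le\sum_{\gamma}\frac{|\Gamma_n[x^\gamma e^{i\xi\cdot x}]|}{\gamma!}.
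$$
By (8) and Minkowski's inequality, the right side has $L^q$ norm at most $qe^d$. The points $ku$ lie in $[-k,k]^d$, which is a union of $k^d$ translates of $[-1,1]^d$. Hence
$$
\mathbb E\sup_u|\zeta(ku)|^2\le\Big(\mathbb E\sup_u|\zeta(ku)|^q\Big)^{2/q}\le\big(k^d(qe^d)^q\big)^{2/q}=(qe^d)^2\sqrt k .
$$
By (7), we may take $C_d=(4de^d)^2\sum_kk^{-3/2}$. ∎

### Linear statistics converge

**Lemma 4.** *Let $u\mapsto a_u$ be any continuous map from $S$ to $L^2(I)$, and let $\varphi_u(z)=\int_z^1a_u$. Then $A_n(u)=\Gamma_n[\varphi_u(u\cdot x)]$ converges in law in $C(S)$ to a centered Gaussian process with covariance $\operatorname{Cov}(\varphi_u(u\cdot X),\varphi_v(v\cdot X))$.*

*Proof.* Let $a_u^N$ be the orthogonal projection of $a_u$ onto the polynomials of degree at most $N$. By Dini's theorem, $\delta_N:=\sup_u\|a_u-a_u^N\|_2\to0$. Define $\varphi_u^N$ and $A_n^N$ from $a_u^N$ in the same way as $\varphi_u$ and $A_n$.

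The function $\varphi_u^N(u\cdot x)$ is a polynomial in $x$ whose coefficients are continuous in $u$. So $A_n^N$ is the image of the finite vector $(\Gamma_n[x^\gamma])_{|\gamma|\le N+1}$ under a fixed linear map into $C(S)$. By the finite-dimensional CLT, $A_n^N$ converges in law as $n\to\infty$.

By Fubini's theorem, $A_n(u)-A_n^N(u)=\int_I(a_u-a_u^N)\alpha_u$. Lemma 3 then gives $\mathbb E\|A_n-A_n^N\|_\infty\le\delta_N\sqrt{C_d}$ for all $n$. Consequently,
$$
\limsup_{n,n'\to\infty}d_{BL}(A_n,A_{n'})\le2\delta_N\sqrt{C_d}\qquad\text{for every }N .
$$
The laws of the $A_n$ are thus Cauchy, so they converge. The finite-dimensional CLT identifies the marginals of the limit. ∎

## 3. Proof of the theorem

We may take the samples to be initial segments of two independent i.i.d. sequences. Let $\hat D_u,\hat w_u$ be associated with the empirical pair $(P_{nu},Q_{mu})$.

A small change of $u$ and of the sample points alters the empirical distribution functions only on a set of small length. So $\hat D_u,\hat w_u\in H$ are jointly continuous in these variables. The map $u\mapsto w_u$ is continuous by Lemma 2 with $P^k=P$ and $Q^k=Q$, and $u\mapsto D_u$ is continuous by dominated convergence. Hence $Z_{nm}$ is a random element of $C(S)$, and the suprema below are measurable.

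**Step 1: linearization.** We claim that
$$
\varepsilon_{nm}:=\sup_{u\in S}\|\hat w_u-w_u\|\to0\quad\text{almost surely.}
$$
Almost surely, all sample points lie in the respective supports. Also, by the strong law applied to monomials, almost surely $P_n\to P$ and $Q_m\to Q$ weakly. Fix such an outcome. If the claim failed, compactness of $S$ would give a subsequence of sample sizes and directions $u_k\to u$ along which $\|\hat w_{u_k}-w_{u_k}\|$ stays bounded away from $0$. But both $\hat w_{u_k}$ and $w_{u_k}$ tend to $w_u$ by Lemma 2. This proves the claim. Since $\varepsilon_{nm}$ is bounded, $\mathbb E\varepsilon_{nm}^2\to0$ as well.

Let $\lambda_{nm}=n/(n+m)$, and let $\beta_u$ be the analogue of $\alpha_u$ for the second sample. Put
$$
\Delta_u(s,t)=r(\hat D_u-D_u)(s,t)=\sqrt{1-\lambda_{nm}}\;\alpha_u(s)-\sqrt{\lambda_{nm}}\;\beta_u(t),
\qquad L_{nm}(u)=\langle w_u,\Delta_u\rangle .
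$$
By (2), $\|\Delta_u\|^2\le K(\|\alpha_u\|_2^2+\|\beta_u\|_2^2)$. So Lemma 3 gives
$$
\mathbb E\sup_u\|\Delta_u\|^2\le2KC_d. \tag{9}
$$
By (5),
$$
0\le Z_{nm}(u)-L_{nm}(u)\le\langle\hat w_u-w_u,\Delta_u\rangle\le\varepsilon_{nm}\|\Delta_u\| .
$$
The Cauchy–Schwarz inequality now yields
$$
\mathbb E\|Z_{nm}-L_{nm}\|_\infty\le\big(2KC_d\,\mathbb E\varepsilon_{nm}^2\big)^{1/2}\to0. \tag{10}
$$

**Step 2: the limit.** By (6),
$$
L_{nm}=\sqrt{1-\lambda_{nm}}\;A_n+\sqrt{\lambda_{nm}}\;B_m,
$$
where $A_n(u)=\Gamma_n[\varphi_u(u\cdot x)]$ and $B_m(u)=\sqrt m\int\psi_u(u\cdot y)\,d(Q_m-Q)(y)$.

By Cauchy–Schwarz and (2), both $\|a_u-a_v\|_2$ and $\|b_u-b_v\|_2$ are at most $\sqrt K\,\|w_u-w_v\|$. So Lemma 4 applies to $A_n$ and to $B_m$. These are independent, so they converge jointly to independent Gaussian processes $A$ and $B$. By (10) and Slutsky's lemma,
$$
Z_{nm}\rightsquigarrow\mathbb G:=\sqrt{1-\lambda}\,A+\sqrt\lambda\,B\quad\text{in }C(S).
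$$
The limit is tight because $C(S)$ is complete and separable. The isometric inclusion $C(S)\subset\ell^\infty(S)$ gives convergence in $\ell^\infty(S)$.

This proves (b) and (c) with the explicit functions $(\varphi_u,\psi_u)$ in place of $(f_u,f_u^c)$.

**Step 3: identification with Kantorovich potentials.** Fix $u$.

*Existence.* Applying (3) and (6) to Dirac masses and to $(P_u,Q_u)$ gives
$$
\varphi_u(x)+\psi_u(y)\le|x-y|^p,\qquad \int\varphi_u\,dP_u+\int\psi_u\,dQ_u=W_p^p(P_u,Q_u).
$$
We have $0\le w_u\le1$ for $t>s$, and $-1\le w_u\le0$ for $t<s$. Hence $-p(1+s)^{p-1}\le a_u(s)\le p(1-s)^{p-1}$, and so $f=\varphi_u-\varphi_u(0)$ belongs to $\mathcal C$. Since $f^c\ge\psi_u+\varphi_u(0)$, equality holds in (1). Thus $f$ is a Kantorovich potential.

*Uniqueness.* Let $f$ be any Kantorovich potential for $(P_u,Q_u)$. The assertion concerns only $P$ and $Q$, so we may take $m=n$. Inequality (1) for the empirical pair gives
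$$
r\int(f-\varphi_u)\,d(P_{nu}-P_u)+r\int(f^c-\psi_u)\,d(Q_{nu}-Q_u)\le Z_{nn}(u)-L_{nn}(u).
$$
The right side tends to $0$ in probability by (10). The left side tends in law to a centered normal variable with variance
$$
\tfrac12\operatorname{Var}_{P_u}(f-\varphi_u)+\tfrac12\operatorname{Var}_{Q_u}(f^c-\psi_u).
$$
A centered normal variable that is almost surely nonpositive has variance zero. So $f-\varphi_u$ is constant $P_u$-a.e., and $f^c-\psi_u$ is constant $Q_u$-a.e.

This proves (a). Additive constants affect neither (b) nor (c), so the theorem follows. ∎

The same proof gives the one-sample theorem: replace $Q_m$ by $Q$, $r$ by $\sqrt n$, and $\lambda_{nm}$ by $0$.

## 4. Condition (N) is necessary

**Proposition.** *Suppose $T_u$ has positive Lebesgue measure for some $u$. Let $n,m\to\infty$ with $n/(n+m)\to\lambda\in[0,1]$. Then $Z_{nm}(u)$ does not converge in law to a centered random variable.*

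*Proof.* None of (4), (5) and (9) uses (N). By (4),
$$
Z_{nm}(u)-L_{nm}(u)=r\iint\big((\hat D_u)_+-\mathbf 1\{D_u>0\}\hat D_u\big)\,\kappa\ \ge\iint_{T_u}(\Delta_u)_+\,\kappa,
$$
because the integrand is nonnegative and $D_u=0$ on $T_u$.

For $(s,t)\in T_u$, the variable $\Delta_u(s,t)$ converges in law to a centered normal with variance $F_u(s)(1-F_u(s))>0$. Since $\mathbb EL_{nm}(u)=0$, Fatou's lemma gives $\liminf\mathbb EZ_{nm}(u)>0$.

By (5) and (9), $Z_{nm}(u)$ is bounded in $L^2$, hence uniformly integrable. So any limit in law has positive mean. ∎

Thus, for compactly supported $P,Q$ and $p>1$, the sliced Wasserstein process has a centered Gaussian limit if and only if (N) holds.
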